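# Exact half-metallic ground state of the double perovskites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the half-metallic ferrimagnet is the unique ground state, among all classical spin textures, of the minimal band model of Sr₂FeMoO₆. This holds at every filling up to and including the stoichiometric one, and for every Fe–Mo level splitting. The excess energy of any texture is bounded below by a ferromagnetic Heisenberg energy, which excludes canted, spiral, noncoplanar and phase-separated states together. The bound survives a finite Mo–Mo hopping. It also limits the spin misalignment caused by antisites and by temperature.

***Introduction.*** Sr₂FeMoO₆ is a half metal that orders above room temperature [1]. Its Fe moments are coupled by $n=1+x$ conduction electrons per formula unit, where $x>0$ under La substitution and $x<0$ under K substitution.

Building on the dynamical mean-field study of Ref. [2], Alonso *et al.* [3] obtained a phase diagram by comparing four variational phases. A ferrimagnet (FI) at low filling gives way, through phase separation, to an antiferromagnet. Jackeli [4] compared FI, canted and antiferromagnetic states without Mo–Mo hopping, and found phase separation for $1.5\lesssim n\lesssim2$ at zero splitting. Later work added Monte Carlo simulations and larger variational families [5–7]. In a related three-dimensional model, enlarging the family revealed spiral and flux phases [6].

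Such calculations cannot exclude a texture that was not tried. That requires a lower bound on the energy of every texture, and to our knowledge no bound attained by the FI state was known. We derive one here.

The closest rigorous results are those of Freericks, Lieb and Ueltschi on the Falicov–Kimball model [8], and their application to Hund's-rule ferromagnetism [9]. They start from the convexity bound of Berezin and of Li and Yau [10]. Convexity fails here, because Mo accepts electrons of both spins, so its failure must be controlled quantitatively. We borrow two further ideas. One is to write an energy cost as a quadratic form in the change of the Fermi projector [11]. The other is to minimize over the structure factor [12].

***The model.*** We use the Hamiltonian of Ref. [3], with the Fe–Mo hopping as the unit of energy. The Fe spins are classical unit vectors $\mathbf S_i$, and an electron on Fe must be antiparallel to $\mathbf S_i$. Each $t_{2g}$ orbital moves in one family of square Fe–Mo planes. With the Fe level at zero, the hybridization and the Mo band are
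$$s_k=2\cos k_x+2\cos k_y,\qquad \varepsilon_k=-\Delta+4t'\cos k_x\cos k_y .$$
The Brillouin zone is $|k_x|+|k_y|\le\pi$, and $\int_k$ is the normalized integral over it. The minimal model has $t'=0$.

We work on the infinite lattice, with textures of arbitrary period. Let $\Omega(\mathbf S)$ be the zero-temperature grand potential per formula unit. Let $w(\mathbf S)$ be the mean of $1-\mathbf S_i\cdot\mathbf S_j$ over nearest Fe pairs.

Every such pair lies in exactly one plane, so it suffices to treat one plane. Its Fourier components satisfy $\sum_q|\mathbf S_q|^2=1$. Put
$$u_i=1-\cos q_i,\qquad u=u_x+u_y\in[0,2].$$
In the plane, $w=\sum_q|\mathbf S_q|^2(u-u_xu_y)\le\sum_q|\mathbf S_q|^2u$.

On the Fe orbitals of both spins, $U=\mathbf S_i\cdot\boldsymbol\sigma$ is Hermitian and unitary. For a function $M$ of $k$, define
$$M^{\rm e}=\tfrac12(M+UMU),\qquad M^{\rm o}=\tfrac12(M-UMU).$$
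Time reversal changes the sign of $U$. So for real $M$ even in $k$, the spectrum of $M^{\rm e}$ is two copies of that of $M$ compressed to the allowed subspace $U=-1$. Traces are normalized by $\operatorname{tr}1=1$.

For $t'=0$ the dispersive levels are $-\Delta/2\pm\sqrt{\Delta^2/4+\rho^2}$, where $\rho^2$ is an eigenvalue of $(s^2)^{\rm e}$. Write the chemical potential as $\mu=-\Delta/2-\sqrt{\Delta^2/4+m^2}$. A plane then contributes $-\operatorname{tr}F\big((s^2)^{\rm e}\big)$ to $\Omega$, where
$$F(\rho^2)=\Big(\sqrt{\Delta^2/4+\rho^2}-\sqrt{\Delta^2/4+m^2}\Big)_+=\int_{[m,\infty)}(\rho-m')_+\,d\nu(m').\tag{1}$$
The measure $\nu$ is positive, by convexity in $\rho$, and it has an atom at $m$. The Fermi sea of the FI state is $s_k>m$.

***Method of calculation.*** The following inequality bounds the electronic energy by the spin structure factor. It involves no expansion in the spin deviations.

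**Lemma 1.** Let $a_k\ge0$, $m>0$ and $\bar s=\max(\sqrt a,m)$. For every texture,
$$\operatorname{tr}(\sqrt a-m)_+-\operatorname{tr}(\sqrt{a^{\rm e}}-m)_+\ \ge\ \frac14\sum_q|\mathbf S_q|^2\,\mathcal K_m(q),\qquad \mathcal K_m(q)=\int_kK,\tag{2}$$
where, with primes denoting values at $k+q$,
$$K=\frac{[(a-m^2)(m^2-a')]_+}{m\,|a-a'|}-\frac{a-a'}2\Big(\frac1{\bar s'}-\frac1{\bar s}\Big)+\frac{(\bar s-\bar s')^2}{\bar s+\bar s'}.\tag{3}$$

*Proof.* Let $C=\sqrt{a^{\rm e}}$. The rule $\mathbb E[f(k)h(\rho)]=\operatorname{tr}f\,h(C)$ defines a probability measure on pairs $(k,\rho)$. Since $C$ commutes with $U$ and $a^{\rm o}$ anticommutes with it,
$$\mathbb E[h(\rho)(a-\rho^2)]=0\quad\text{for every }h.\tag{4}$$

Put $\bar\rho=\max(\rho,m)$. The left side of (2) is the mean of
$$\bar s-\bar\rho=\frac{\bar s^2-\bar\rho^2}{2\bar s}+\frac{(\bar s-\bar\rho)^2}{2\bar s}.$$
Let $\chi_a$ and $\chi_\rho$ be the indicators of $a>m^2$ and $\rho>m$. Then
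$$\frac{\bar s^2-\bar\rho^2}{2\bar s}+(1-\chi_\rho)\frac{a-\rho^2}{2m}\ \ge\ \frac{a-\rho^2}{2\bar s}+\frac{|a-m^2|}{2m}(\chi_a-\chi_\rho)^2 .$$
This is an equality unless $\rho\le m<\sqrt a$. In that case the difference is $(m^2-\rho^2)(1/2m-1/2\bar s)\ge0$. By (4), the second term on the left has zero mean.

The first term on the right has mean $\operatorname{tr}(a^{\rm o}/2\bar s)$. After symmetrization in $k$ and $k+q$, this gives the middle term of (3).

The two remaining terms have the form $\mathbb E[\omega(k)(f(k)-h(\rho))^2]$ with $\omega\ge0$. Because $U$ is unitary, such a term is the normalized sum
$$\sum_{k,l}\omega_k\|f_kU_{kl}-R_{kl}\|_2^2,\qquad R=h(C)U,$$
over $2\times2$ spin blocks. The matrix $R$ is Hermitian. We may therefore combine the terms $(k,l)$ and $(l,k)$ and minimize over $R_{kl}$. Since $U_{k+q,k}=\mathbf S_q\cdot\boldsymbol\sigma$, the result is the lower bound
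$$\frac12\sum_q|\mathbf S_q|^2\int_k\frac{\omega\omega'}{\omega+\omega'}(f-f')^2 .$$
The choices $(\omega,f)=(|a-m^2|/2m,\chi_a)$ and $(1/2\bar s,\bar s)$ give the first and last terms of (3). ∎

To include $t'$, we eliminate the Mo orbitals exactly. Assume $\mu<\min\varepsilon_k$, choose a reference Mo energy $\varepsilon_*$, and set
$$E(\lambda)=\frac{\varepsilon_*}2-\sqrt{\frac{\varepsilon_*^2}4+\lambda},\qquad X(\lambda,k)=s_k^2\,\frac{\varepsilon_*-E(\lambda)}{\varepsilon_k-E(\lambda)}-\lambda .$$
Let $E(\lambda_F)=\mu$, and let $E(\lambda_1)$ be the bottom of the FI band. The function $F=(\mu-E)_+$ is again of the form (1).

**Lemma 2.** Let $a_k\ge0$ and $Z(\lambda,k)$ be even in $k$. Suppose that for $\lambda\in[\lambda_F,\lambda_1]\subset(0,20]$:

- $X\le(a-\lambda)Z$, and both sides are positive on the same set;
- $|Z-1|\le\frac12$ and $|\partial_\lambda Z|\le1$.

Then a plane contributes to $\Omega(\mathbf S)-\Omega({\rm FI})$ at least
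$$\operatorname{tr}F(a)-\operatorname{tr}F(a^{\rm e})-{\rm const}\cdot F'(\lambda_F^+)\,\mathcal E,\qquad \mathcal E=\|a^{\rm o}\|_2\sup_\lambda\big(\|Z^{\rm o}\|_2+\|\partial_\lambda Z^{\rm o}\|_2\big).$$

*Proof.* By the Schur complement, the number of levels below $E(\lambda)$ per Fe site is $N(\lambda)=\operatorname{tr}\mathbf 1(X^{\rm e}>0)$. It vanishes for $\lambda\ge\lambda_1$. The plane contributes $-\int NF'\,d\lambda$ to $\Omega$, which equals $-\operatorname{tr}F(a)$ in the FI state.

The product rule $(MM')^{\rm e}=M^{\rm e}M'^{\rm e}+M^{\rm o}M'^{\rm o}$ gives $[a^{\rm e},Z^{\rm e}]=-[a^{\rm o},Z^{\rm o}]$. With $G=\sqrt{Z^{\rm e}}$, it also gives
$$G^{-1}\big((a-\lambda)Z\big)^{\rm e}G^{-1}=a^{\rm e}-\lambda+Y,\qquad Y=G^{-1}[a^{\rm e},G]+G^{-1}a^{\rm o}Z^{\rm o}G^{-1}.$$
Expand $G$ in powers of $Z^{\rm e}-1$. Hölder's inequality then yields $\|Y\|_1+\|\partial_\lambda Y\|_1\le{\rm const}\cdot\mathcal E$.

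Hence $Y(\lambda)\le\bar Y=|Y(\lambda_F)|+\int|\partial_\lambda Y|\,d\lambda$, with $\operatorname{tr}\bar Y\le{\rm const}\cdot\mathcal E$. Congruence preserves the number of positive eigenvalues, so
$$\int NF'\,d\lambda\le\operatorname{tr}F(a^{\rm e}+\bar Y)\le\operatorname{tr}F(a^{\rm e})+F'(\lambda_F^+)\operatorname{tr}\bar Y .\qquad∎$$

***Results.***

**Theorem.** Let $\mu$ be the Fermi energy of the FI state at filling $n$. In each of the following cases there is a $J>0$, independent of the texture and of its period, such that
$$\Omega(\mathbf S)-\Omega({\rm FI})\ \ge\ J\,w(\mathbf S).\tag{5}$$

- **(a)** $t'=0$, any $\Delta$, and $0<n\le1$.
- **(b)** Any $\Delta$, $0<n\le1$, and $|t'|\le c(n)\eta$. Here $c(n)>0$, and $\eta=\sqrt{\Delta^2/4+m^2}-\Delta/2$ is the distance from the Fermi energy to the Mo level at $t'=0$.
- **(c)** Any $t'$ and any $0<n<3$, if $-\Delta$ is large enough.
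- **(d)** $\Delta=0$ and $|t'|\le1/4$, which includes the parameters of Ref. [3], if $n$ is small enough.

The energy of any state of density $n$ is at least $\Omega(\mathbf S)+\mu n$, with equality for the FI Fermi sea. So (5) also holds at fixed density. Since the period is arbitrary, it excludes phase separation as well. The ground state is unique up to a global rotation, its carriers are fully polarized, and its moment is $(4-x)\mu_B$ per formula unit.

Some restriction on the filling is necessary. At $n=3$ and $t'=0$ the energy is the trace of a convex function of $(s^2)^{\rm e}$, and Jensen's inequality makes the FI state a *maximum*.

We prove (a) in four steps, with $a=s^2$, and then deduce the other cases.

*i) The Fermi sea.* Put $\epsilon=1-s/4$, $\sin(k_x/2)=\sqrt\epsilon\cos\vartheta$, $\sin(k_y/2)=\sqrt\epsilon\sin\vartheta$ and $\xi=\sin^22\vartheta$. Write $z_i=\sin k_i$ and $c_i=\cos k_i$. Then
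$$d^2k=\frac{W\,ds\,d\vartheta}{\sqrt s},\qquad W=(1+\epsilon^2\xi/s)^{-1/2},$$
$$z_x^2+z_y^2=4\epsilon(1-\epsilon)+2\epsilon^2\xi,\quad z_x^2z_y^2=\epsilon^2\xi(4-4\epsilon+\epsilon^2\xi),\quad c_xc_y=1-2\epsilon+\epsilon^2\xi .\tag{6}$$
Angular brackets denote the uniform average over $\vartheta$. The averages of $\xi,\xi^2,\xi^3$ are $\frac12,\frac38,\frac5{16}$.

From $\langle W\rangle\ge1-\epsilon^2/4s$ we get
$$n=\frac3\pi\int_m^4\frac{\langle W\rangle\,ds}{\sqrt s}\ \ge\ \frac6\pi(2-\sqrt m)-\frac{(4-m)^3}{64\pi m^{3/2}} .$$
At $m=4/1.85$ this exceeds $1.0114-0.0098>1$.

Define $r_0=1+\tau=4/m$. By (1) and (2), case (a) follows once we show that
$$\inf_{q\ne0}\mathcal K_m(q)/u>0\qquad\text{for every }0<\tau\le0.85.\tag{7}$$

*ii) Minorants of the kernel.* Put $r=s_k/m$, $r'=s_{k+q}/m$ (which may be negative), $e=r-1$, $D=r-r'$ and $\kappa=K/m$. Let
$$g(r)=\frac{(r-1)(r^2+1)}{2r(r+1)} .$$
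The kernel vanishes if $|r|,|r'|\le1$. For $r>1\ge|r'|$, Eq. (3) reads
$$\kappa=-e\,g(r)+e(1-r'^2)\Big[\frac{r+1}{r^2-r'^2}-\frac1{2r}\Big].\tag{8}$$
For $r,r'>1$ it gives
$$\kappa=-D\,g(r/r')\ \ge\ -D[g(r)-g(r')]\ \ge\ -(r-1)g(r)-(r'-1)g(r').\tag{9}$$
The first inequality holds because $g(\exp2v)=\sinh2v-\tanh v$ is convex on $v\ge0$ and vanishes at $0$, hence is superadditive.

Call a function $\phi(r,r')$, defined for $r>1$, *admissible* if

- $\phi\le\kappa$ for $|r'|\le1$;
- $\phi(r,r')+\phi(r',r)\le\kappa$ for $r'>1$;
- $\phi\le-e\,g(r)$ for $r'<-1$.

Extend $\phi$ by $\phi(-r,-r')=\phi(r,r')$, and by zero for $|r|\le1$. By (9), $\kappa\ge\phi(r,r')+\phi(r',r)$ everywhere. The map $k\to-k-q$ exchanges $r$ and $r'$, so
$$\mathcal K_m(q)\ge\frac m{\pi^2}\int\phi .$$
Here and below, an unlabelled integral is $\int d^2k$ over the Fermi sea.

*iii) Long wavelengths: $0<u\le2(1-r_0^{-2})$.* We take
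$$\phi_1=\frac74\,\frac{e(1-r')}D\,\zeta(2-\zeta)-D\,g(r),\qquad\zeta=\frac{D^2}{2\tau u}.$$
The first term is a polynomial that is antisymmetric in $r,r'$. By (9), the condition for $r'>1$ therefore holds.

Since $2\tau u<2.41$, we have $\frac74\zeta(2-\zeta)<1$ whenever $D\ge2$. For $r'<-1$, the required condition is $\frac74\zeta(2-\zeta)\le Dg/e$. It holds because $D>2$ and $Dg/e\ge(r^2+1)/2r\ge1$.

For $|r'|\le1$, Eq. (8) turns the condition into $\frac74\zeta(2-\zeta)\le\Phi$, where
$$\Phi=D(1+r')\Big[\frac{r+1}{r^2-r'^2}-\frac1{2r}\Big]+\frac{Dg}e=2-\frac{e(1-r')}{r+r'}-\frac{D(r'-\theta)}{2r},\qquad\theta=\frac{er}{r+1}.$$

If $D\ge2$, replace $r^2-r'^2$ by $r^2$ in the first form. The resulting lower bound is concave in $r'$. It is at least $1$ at $r'=-1$ and at $r'=r-2$, which suffices.

If $D\le2$, it is enough to show $\Phi\ge7/4$. Bound the convex function $(1-r')/(r+r')$ by its chords on $[r-2,0]$ and on $[0,1]$. This gives
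$$2r(2-\Phi)\le2e-r\theta+|r'|\,(1-\alpha-|r'|),$$
with $\alpha=\theta$ and $\alpha=e-\theta$ respectively. In both cases $\alpha\ge e/3$. Maximize over $|r'|$, and use $\theta\ge e/2+e^2/6$ and $e^3\ge e^2-e/4$. We obtain
$$8r\big(\tfrac74-\Phi\big)\le-1+\tfrac{10}3e-\tfrac{23}9e^2-\tfrac23e^3\le-1+\tfrac72e-\tfrac{29}9e^2<0 .$$
Thus $\phi_1$ is admissible.

We now integrate it. Put $h=s_k-m$, $b=m^2\tau/4=4\tau/r_0^2$, $d_i=u_ic_i+z_i\sin q_i$ and $d=d_x+d_y$. Then $s_k-s_{k+q}=2d$, and
$$m\int\phi_1=\frac74\Big(\frac{I_1}{4bu}-\frac{I_3}{64b^2u^2}\Big)-\frac u2\int s\,g,\qquad I_j=\int h(2d-h)(2d)^j.\tag{10}$$
Averaged over the sign of $k_i$, the first four powers of $d_i$ are
$$u_ic_i,\qquad2u_iz_i^2+u_i^2\cos2k_i,\qquad6u_i^2c_iz_i^2+u_i^3\cos3k_i,$$
$$4u_i^2z_i^4+4u_i^3z_i\sin3k_i+u_i^4\cos4k_i .$$
Write $\oint f=\int d^2k\,\delta(s_k-m)f$. Integration by parts gives three rules:
$$\int h^2\partial_if=4\int hz_if,\qquad\int h\,\partial_if=2\int z_if,\qquad\int\partial_if=2\oint z_if .$$
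Let $[\cdots]_{\rm s}$ mean that the terms with $x\leftrightarrow y$ are added. The first rule removes $h^2$:
$$I_1=4\int h\,[u_x^2\cos2k_x+u_xu_yc_xc_y]_{\rm s},$$
$$\begin{aligned}I_3=\int h\,\big[&\tfrac{160}3u_x^3z_x\sin3k_x+96u_x^2u_y(z_y^2\cos2k_x+4z_x^2c_xc_y)+16u_x^4\cos4k_x\\&+64u_x^3u_yc_y\cos3k_x+48u_x^2u_y^2\cos2k_x\cos2k_y\big]_{\rm s}.\end{aligned}$$
The other two rules move everything to the Fermi surface:
$$I_1=\tfrac{16}3\oint[u_x^2z_x^4+3u_xu_yz_x^2z_y^2]_{\rm s},$$
$$\begin{aligned}I_3=\tfrac{128}3\oint\big[&u_x^3z_x^6+15u_x^2u_yz_x^4z_y^2+u_x^4(\tfrac12z_x^4-\tfrac35z_x^6)\\&+2u_x^3u_yz_x^2z_y^2(3-4z_x^2)+\tfrac92u_x^2u_y^2z_x^2z_y^2c_xc_y\big]_{\rm s}.\end{aligned}$$

For the last term of (10) we use $W\le1$ and $\sqrt r\,g\le\frac e2(1+\frac e6)$. With $v=\sqrt r$, the latter reduces to $v^4-5v^3+v^2+v+6\ge0$. This polynomial decreases on $[1,1.361]$ and is positive at the right end.

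Define $\hat z_i=z_i/\sqrt b$, $\ell=(\sqrt{u_x}\,\hat z_x+\sqrt{u_y}\,\hat z_y)/\sqrt u$ and $p=u_xu_y/u^2\in[0,\frac14]$. On the Fermi surface, (6) gives $0.954\le W\le1$ and
$$\Sigma\equiv\hat z_x^2+\hat z_y^2=1+\tfrac12\tau\xi,\qquad\Pi\equiv\hat z_x^2\hat z_y^2=\tfrac14\xi(1+\tau+\tfrac14\tau^2\xi).$$
Equation (10) becomes
$$m\int\phi_1\ge\frac{7\pi bu}{3\sqrt m}\Big\{\langle W(2\ell^4-\ell^6)\rangle-\frac u{4\tau}Q-\frac37\tau\Big(1+\frac\tau9\Big)\Big\}.\tag{11}$$
Here $Q=(1-4p+2p^2)Q_1+2p(1-2p)Q_2+9p^2Q_3$, with
$$Q_1=\big\langle W(\tfrac12r_0^2\hat z_x^4-\tfrac{12}5\tau\hat z_x^6)\big\rangle,\quad Q_2=\big\langle W\Pi(3r_0^2-8\tau\Sigma)\big\rangle,\quad Q_3=\big\langle W\Pi(1-\tau^2+\tau^2\xi)\big\rangle .$$
The averages we need follow from $\Sigma$ and $\Pi$:
$$\begin{aligned}\langle\hat z_x^4\rangle&=\tfrac38+\tfrac18\tau+\tfrac3{128}\tau^2,&\langle\hat z_x^6\rangle&=\tfrac5{16}+\tfrac{15}{128}\tau+\tfrac9{256}\tau^2+\tfrac5{1024}\tau^3,\\ \langle\Pi\rangle&=\tfrac18+\tfrac18\tau+\tfrac3{128}\tau^2,&\langle\hat z_x^4\hat z_y^2\rangle&=\tfrac1{16}+\tfrac{11}{128}\tau+\tfrac9{256}\tau^2+\tfrac5{1024}\tau^3.\end{aligned}$$

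Since $\ell^2\le\Sigma<2$, the first integrand in (11) is nonnegative. The average $\langle2\ell^4-\ell^6\rangle$ is linear in $p$. At $p=0$ and $p=\frac14$ it equals, respectively,
$$\tfrac7{16}+\tfrac{17}{128}\tau+\tfrac3{256}\tau^2-\tfrac5{1024}\tau^3,\qquad\tfrac7{16}+\tfrac{19}{128}\tau-\tfrac3{64}\tau^2-\tfrac5{256}\tau^3 .$$
Both are at least $\frac7{16}+\frac3{32}\tau$ for $\tau\le0.85$.

The integrands of $Q_2$ and $Q_3$ are nonnegative. We use $W\ge0.954$ in the negative term of $Q_1$, and $W\le1$ elsewhere:
$$Q_1\le\tfrac3{16}-\tfrac5{16}\tau+\tfrac{11}{256}\tau^2+\tfrac1{640}\tau^3+0.1104\,\tau\langle\hat z_x^6\rangle\le\tfrac3{16}-0.22\,\tau,$$
$$Q_2\le\tfrac38+\tfrac18\tau-\tfrac{23}{128}\tau^2,\qquad Q_3\le\tfrac18(1+\tau).$$
The resulting bound on $Q$ is convex in $p$. At $p=0$ it is at most $\frac3{16}$. At $p=\frac14$ it is at most $\frac3{16}+0.0741\tau-0.0449\tau^2$. Hence $Q<0.22$.

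Finally, $u/4\tau\le(2+\tau)/2r_0^2$. The braces in (11) are therefore at least
$$0.954\Big(\frac7{16}+\frac{3\tau}{32}\Big)-0.11\,\frac{2+\tau}{(1+\tau)^2}-\frac37\tau\Big(1+\frac\tau9\Big).$$
This function is concave in $\tau$. It exceeds $0.19$ at $\tau=0$, and it exceeds $0.4933-0.0917-0.3987>0$ at $\tau=0.85$. This proves (7) in the long-wavelength range.

*iv) Short wavelengths: $\gamma\equiv1-u/2\in[0,r_0^{-2}]$.* By (8) and (9), the function
$$\phi_2=\beta(r)(1-r'^2)-e\,g(r),\qquad\beta=\frac{e(r+2)}{2r^2},$$
is admissible. Averaging over the symmetries of the square, acting on $k$, turns $s_{k+q}^2$ into
$$\gamma^2s_k^2+4(1-\gamma^2)(z_x^2+z_y^2)+2(u_x-u_y)^2(1-z_x^2-z_y^2-c_xc_y).$$
By (6), the last factor is $-2\epsilon+4\epsilon^2-3\epsilon^2\xi$, which is nonpositive because $\epsilon<\frac12$.

Since $W$ decreases with $\xi$, we have $\langle W\xi\rangle\le\frac12\langle W\rangle$. The $W$-weighted average of $4(z_x^2+z_y^2)/m^2$ is thus at most $V(r)=\frac14(r_0-r)(r_0+3r)$. It follows that
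$$\int\phi_2\ge2\pi\sqrt m\int_1^{r_0}\frac{\beta\langle W\rangle}{\sqrt r}\Big[1-V-\gamma^2(r^2-V)-\frac{eg}\beta\Big]dr .\tag{12}$$

The weight $\beta\langle W\rangle/\sqrt r$ is nonnegative and increasing on $[1,r_0]$. So it gives a positive integral to any function that has a positive unweighted mean and changes sign at most once, from negative to positive.

One such function is $r^2-V$, which is increasing and has mean $1+\tau/2+\tau^2/12$. We may therefore set $\gamma=r_0^{-2}$ in (12). Moreover,
$$\frac{eg}\beta=\frac e3+e^2\,\frac{3r^2+2r+2}{3(r+1)(r+2)}\le\frac e3+0.486\,e^2 ,$$
because the fraction increases with $r$ and $r\le1.85$. The bracket in (12) is then at least
$$P(r)=1-V-r_0^{-4}(r^2-V)-\tfrac13e-0.486\,e^2-\tfrac18(e-\tfrac12\tau)^2 .$$
This quadratic is concave, since its leading coefficient is $0.139-1.75\,r_0^{-4}<0$. Its mean and its end value satisfy
$$\bar P\ge1-\tfrac23\tau-0.423\,\tau^2-\frac{1+\tau/2+\tau^2/12}{(1+\tau)^4},\qquad P(r_0)\ge1-\frac1{(1+\tau)^2}-\tfrac13\tau-0.518\,\tau^2 .$$
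Both right sides are concave in $\tau$ and vanish at $\tau=0$. At $\tau=0.85$ they exceed $0.1277-0.1268>0$ and $0.05$, respectively. Both are therefore positive on $0<\tau\le0.85$.

So $P$ has a positive mean and the required sign pattern, and (12) has a positive lower bound independent of $q$. This completes the proof of (7) and of case (a). ∎

*Mo–Mo hopping.* We use two facts. First,
$$\|M^{\rm o}\|_2^2=\tfrac14\sum_q|\mathbf S_q|^2\int_k(M_k-M_{k+q})^2 .\tag{13}$$
Second, where the Fermi surface is regular, $\mathcal K_m(q)/q^2$ depends continuously on $m$ and on $a\in C^2$, uniformly in $q$. For $q$ away from zero this follows by dominated convergence. As $q\to0$, the first term of (3) integrates to
$$\frac1{6m}\int_k\delta(a-m^2)(q\cdot\nabla a)^2+o(q^2).\tag{14}$$
The other two terms, divided by $q^2$, are bounded products of difference quotients that converge almost everywhere.

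For (b), take $\varepsilon_*=-\Delta$. On $m^2/2\le\lambda\le20$, the function $X-(s^2-\lambda)$ and its derivatives are $O(t'/\eta)$, uniformly in $\Delta$. Cut this function off smoothly near the ends of the interval, and let $a_k$ be the unique zero of the resulting $X$ in $\lambda$. Then $X=(a-\lambda)Z$, where $a-s^2$, $Z-1$ and their derivatives are $O(t'/\eta)$. By (13),
$$\mathcal E\le O(|t'|/\eta)\sum_q|\mathbf S_q|^2u .$$

The mass of $\nu$ on the band is at most $5/m$ times its atom, and the atom equals $2\sqrt{\lambda_F}\,F'(\lambda_F^+)$. For $m'$ near the top of the band, the only negative term of (3) integrates to at most a constant times $q^2$ times the small area of $\{a>m'^2\}$. It is thus dominated by the contribution of the atom. For the remaining $m'$, continuity preserves (7) when $t'/\eta$ is small. Lemma 2 now gives (5).

For (c), use the same $a$ and $Z$, noting that $t'/\eta\to0$ as $\Delta\to-\infty$. Apply Lemma 1 to $a+\Delta^2/4$, with threshold $\sqrt{\lambda_F+\Delta^2/4}$. The first term of (3) integrates to at least ${\rm const}\cdot u/|\Delta|$, by (14) and because no nonzero translation preserves the Fermi sea. The negative term is $O(u/|\Delta|^3)$. The error in Lemma 2 corresponds to $O(u/\Delta^2)$. This gives (5) for large $-\Delta$.

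For (d), take $\varepsilon_*=4t'$, so that $\lambda_1=16$, and put $\delta=16-\lambda_F$. The FI band has a unique, nondegenerate minimum at $k=0$, below the Mo band. Near it, $X=(\tilde a-\lambda)\tilde Z$, with $\tilde a=16-\alpha k^2+O(k^4)$, $\alpha>0$, and $\tilde Z=1+O(k^2)$.

Take $a=\max(\tilde a,\lambda_F-\delta)$, continued as a constant. Obtain $Z$ by cutting off $\tilde Z-1$ smoothly at $|k|$ of order $\sqrt\delta$, in the region where $X\le-4\delta$. The hypotheses of Lemma 2 then hold for small $\delta$.

After rescaling $k$ by $\sqrt\delta$, the function $(a-\lambda_F)/\delta$ tends to $\max(1-\alpha k^2,-1)$. At the atom of $\nu$, the first term of (3) therefore integrates to at least ${\rm const}\cdot\delta\min(q^2,\delta)$. The negative terms, and the integrals in (13) for $a$, $Z$ and $\partial_\lambda Z$, are $O(\delta^2\min(q^2,\delta))$. This gives (5) for small $\delta$. ∎

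*Antisites and temperature.* Keep $\mu$ and the band parameters as in the theorem. Introduce a fraction $y$ of antisites in any arrangement, with bounded short-range hoppings and exchanges attached to them. At temperature $T\le\frac12$, the thermal average of $w$ over correctly placed Fe pairs obeys, in the thermodynamic limit,
$$\overline w\le{\rm const}\cdot\big(y+T\ln(1/T)\big).\tag{15}$$

To prove this, consider $L^3$ formula units. Remove the defects, filling the missing spins along a fixed axis, and set the electronic temperature to zero. This changes the grand potential by $O(y+T)L^3+O(L^2)$, uniformly in the spins.

By (5), a configuration then lies at least $[Jw-O(y+T)]L^3$ above $\Omega({\rm FI})L^3$, up to surface terms. Configurations with every spin within an angle $T$ of the axis lie at most $O(y+T)L^3$ above it. They occupy a phase-space fraction of at least $({\rm const}\cdot T^2)^{L^3}$. Values of $w$ above the bound (15) thus have exponentially small probability.

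***Conclusions.*** In the minimal model, the ferrimagnetic ground state found variationally for $-1<x\le0$ is exact for every level splitting, and it includes stoichiometric Sr₂FeMoO₆. It is stable against Mo–Mo hopping. When the Mo level is high enough, it extends to any given $x<2$, so that in this regime the competing phases are pushed toward $x=2$.

The endpoint $x=0$ is a limit of our estimates and not a phase boundary; at $\Delta=t'=0$, Ref. [4] places the boundary near $x=0.5$. We have not evaluated the thresholds in (b)–(d). In particular, for the values $t'=1/4$, $\Delta=0$ of Ref. [3], the proof covers only low fillings. Equation (15) establishes local order, but not long-range order or a Curie temperature. The exact ground state on the antiferromagnetic side remains open.
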